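\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\bW}{\mathbb W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\imu}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\na}{|\nabla|}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

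\title[The sharp regime for regularization by noise]{The stochastic Zakharov system in dimension $d\geq4$:\\ The sharp regularity regime for regularization by noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Sobolev regularities at which strong non-conservative noise produces global and scattering solutions of the Zakharov system in dimensions $d\ge4$. For arbitrary data in $H^s\times H^l$, this happens with probability tending to one in the whole deterministic well-posedness regime. This removes the restriction $s>l-\frac12$ of Spitz, Zhang, and Zhao. Above the endpoint regularity, the probability of failure decays polynomially in the strength of the noise. Outside this regime, generic data admit no local solution, with or without noise.

The main idea is to integrate by parts against the geometric Brownian motion in the wave nonlinearity. It\^o's isometry then transfers the deterministic bilinear estimate to the stochastic system without loss of derivatives.
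\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long-time dynamics of the stochastic Zakharov system
\begin{equation}\label{eq:SZ}
\left\{\begin{aligned}
\imu\dd X+\Delta X\dd t&=\Re(Y)X\dd t-\imu\mu_0X\dd t+\imu X\dd W_1(t),\\
\imu\dd Y+\na Y\dd t&=-\na|X|^2\dd t,\\
(X(0),Y(0))&=(X_0,Y_0)\in H^s(\R^d)\times H^l(\R^d)
\end{aligned}\right.
\end{equation}
in dimensions $d\ge4$. Without noise, this is Zakharov's model of Langmuir waves \cite{Za72}. Candy, Herr, and Nakanishi \cite{CHN23} proved that the deterministic system is locally well-posed with analytic flow map exactly when
\begin{equation}\label{eq:regime}
l\ge\frac d2-2,\qquad \max\Big\{l-1,\frac l2+\frac{d-2}4\Big\}\le s\le l+2,\qquad (s,l)\ne\Big(\frac d2,\frac d2-2\Big),\Big(\frac d2,\frac d2+1\Big).
\end{equation}
The lowest such regularity is the \emph{endpoint} $(s_0,l_0):=(\frac{d-3}2,\frac{d-4}2)$. Scattering is known for small Schr\"odinger data \cite{CHN23} and, in the energy space in $d=4$, below the ground state \cite{CN26}. Larger solutions can blow up in finite time \cite{KS24}.

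Non-conservative noise changes this picture. Herr, R\"ockner, Spitz, and Zhang \cite{HRSZ24} showed that for any data in $H^1(\R^4)\times L^2(\R^4)$ the probability of global existence and scattering tends to one as the noise becomes strong. Spitz, Zhang, and Zhao \cite[Theorem 1.5]{SZZ26} extended this to all $d\ge4$ and to the part of \eqref{eq:regime} where $s>l-\frac12$. They attribute this borderline to the limited temporal regularity of the noise. To our knowledge, the strip $l-1\le s\le l-\frac12$ has remained open.

We prove the following.
\begin{enumerate}
\item Regularization by noise holds in all of \eqref{eq:regime}, including the boundary line $s=l-1$.
\item For $s>s_0$, the probability of failure decays polynomially in the strength of the noise.
\item The regime \eqref{eq:regime} is sharp: outside it, generic data have no solution on any time interval.
\end{enumerate}

\subsection{Formulation of main results}
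The noise is that of \cite[Theorem 1.5]{SZZ26}. Let $B_k$ be independent real Brownian motions on a stochastic basis satisfying the usual conditions. For a sequence of constants $\{\phi_k\}\in\ell^2(\mathbb C)$ put
\[
W_1=\sum_k\imu\phi_kB_k,\qquad \mu_0=\frac12\sum_k|\phi_k|^2,\qquad \widehat\mu=\mu_0-\frac12\sum_k\phi_k^2,\qquad c=\Big(\sum_k(\Im\phi_k)^2\Big)^{\frac12}.
\]
The number $c$ is the strength of the non-conservative part of the noise. By It\^o's product rule, the rescaling transform $z=e^{\widehat\mu t-W_1(t)}X$, $v=Y$ makes \eqref{eq:SZ} equivalent to
\begin{equation}\label{eq:RZ}
\imu\partial_tz+\Delta z=\Re(v)z,\qquad \imu\partial_tv+\na v=-h\na|z|^2,\qquad (z,v)(0)=(X_0,Y_0).
\end{equation}
Here $h$ is the geometric Brownian motion
\begin{equation}\label{eq:h}
h(t)=e^{-2cB(t)-2c^2t},\qquad \dd h=-2ch\dd B,
\end{equation}
where $B$ is a standard Brownian motion with $cB=\sum_k\Im(\phi_k)B_k$. Equations are understood in time-integrated form, in $H^{-k}$ for large $k$.

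\begin{definition}\label{def:sol}
A solution of \eqref{eq:RZ} on $[0,T]$ is a pair $(z,v)\in C([0,T];H^{s_0}\times H^{l_0})$ satisfying \eqref{eq:RZ} with $z\in\bS([0,T])$. Here $\bS$ is the endpoint space of \cite{CHN23}, recalled in Section \ref{sec:frame}. An adapted process $(X,Y)$ solves \eqref{eq:SZ} on $[0,\tau)$ if, almost surely, $(z,v)$ is a solution on $[0,T]$ for all $T<\tau$. It \emph{scatters in $H^s\times H^l$} if $\tau=\infty$ and $(e^{-\imu t\Delta}z(t),e^{-\imu t\na}v(t))$ converges in $H^s\times H^l$ as $t\to\infty$.
\end{definition}

This is the notion of scattering in \cite{HRSZ24,SZZ26}, and the solution spaces used there embed into $\bS$.

\medskip\noindent{\bf I. Regularization by noise in the full regime.}

\begin{theorem}[Global existence and scattering]\label{thm:main}
Let $d\ge4$ and $c>0$, let $(s,l)$ satisfy \eqref{eq:regime}, and let $(X_0,Y_0)\in H^s\times H^l$ be deterministic.
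\begin{enumerate}[(i)]
\item System \eqref{eq:SZ} has a unique maximal solution $(X,Y)$. Its existence time $\tau^*$ is a positive stopping time, and $(X,Y)\in C([0,\tau^*);H^s\times H^l)$ almost surely.
\item We have
\[
\PP\big((X,Y)\text{ scatters in }H^s\times H^l\big)\longrightarrow1\qquad\text{as }c\to\infty.
\]
\item If $0\le\gamma<\frac12$ and $\gamma\le s-s_0$, there is $C=C(d,\gamma,Y_0)$ such that for all $c>0$
\[
\PP\big((X,Y)\text{ scatters in }H^s\times H^l\big)\ge1-C\|X_0\|_{H^{s_0+\gamma}}^2\,c^{-2\gamma}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) is new for $l-1\le s\le l-\frac12$. Part (iii) is new at every regularity, since \cite{HRSZ24,SZZ26} give no rate. In the energy space in $d=4$, the probability of failure is $O(c^{-1+\eps})$ for each $\eps>0$. We do not claim that the exponent in (iii) is optimal. We also do not decide whether blow-up has positive probability for fixed $c$.
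\end{remark}

\noindent{\bf II. Sharpness of the regime.}
We assume $s>0$ and $s+l>0$, so that both nonlinearities are defined on $H^s\times H^l$.

\begin{theorem}[Non-existence]\label{thm:sharp}
Let $d\ge4$, $s>0$, and $s+l>0$, and suppose that $(s,l)$ violates \eqref{eq:regime}. Then there is a dense $G_\delta$ set $\mathcal G\subset H^s\times H^l$ with the following property. If $(X_0,Y_0)\in\mathcal G$, $T>0$, and $h$ is any continuous real function with $h(0)=1$, then no pair $(z,v)\in L^\infty(0,T;H^s\times H^l)$ satisfies \eqref{eq:RZ}.
\end{theorem}

For such data and any choice of $\{\phi_k\}$, system \eqref{eq:SZ} almost surely has no local solution in $H^s\times H^l$. Thus, among the pairs with $s>0$ and $s+l>0$, \emph{regularization by noise holds for all data in $H^s\times H^l$ if and only if $(s,l)$ satisfies \eqref{eq:regime}.}

\subsection{Regularization by noise}
\subsubsection{Background}
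For nonlinear Schr\"odinger equations, the effect of non-conservative noise on blow-up and scattering was established in \cite{BRZ17,HRZ19,SZZ25}. For the Zakharov system it was first studied in \cite{HRSZ23}, on bounded time intervals in $d=3$. The rescaling transform comes from this line of work.

The papers \cite{HRSZ24,SZZ26} treat \eqref{eq:RZ} path by path, through trilinear estimates for $h\na|z|^2$. In the worst interaction, $|z|^2$ oscillates in time with frequency $|\xi|^2$. For constant $h$ this gains two derivatives. In \cite{SZZ26}, the Besov regularity of $h$ yields almost one derivative, and local smoothing yields almost another half. This is the origin of the condition $s>l-\frac12$.

\subsubsection{Idea of the proof}\

\smallskip\noindent{\bf $\bullet$ Integration by parts against the noise.}
Let $w(t)=\int_0^te^{-\imu r\na}\na|z|^2\dd r$. Then
\[
e^{-\imu t\na}v(t)=Y_0+\imu\int_0^th\dd w=Y_0+\imu h(t)w(t)-\imu\int_0^tw\dd h.
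\]
The function $w$ is the Duhamel term of the \emph{deterministic} system, so the sharp bilinear estimate of \cite{CHN23} applies to it. Moreover, $w$ is adapted and $h$ is a martingale with finite total quadratic variation. By It\^o's isometry, the last integral is as regular as $w$. This gives persistence of regularity in all of \eqref{eq:regime}, on the whole half-line and with no smallness condition.

\smallskip\noindent{\bf $\bullet$ One contraction at the endpoint.}
It then suffices to construct global solutions at regularity $(s_0,l_0)$. We prove a trilinear estimate involving the scale-invariant $3$-variation of $h$ and the norm $\|h\|_{L^2}$, which is of size $c^{-1}$. The use of $p$-variation is due to \cite{HRSZ24}. The decomposition in temporal frequency follows \cite{HRSZ24} and \cite[Subsection 9.2]{SZZ26}. Keeping track of $\|h\|_{L^2}$ gives a single contraction on $[0,\infty)$, and also the rate.

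\smallskip
The proofs use no result of \cite{SZZ26}. Apart from standard tools, they rely only on the deterministic estimates stated in Appendix \ref{app}.

\subsection{Sharpness}
Theorem \ref{thm:sharp} includes the deterministic case $h\equiv1$. There, outside \eqref{eq:regime}, the flow map is known not to be $C^2$ \cite{CHN23}. Norm inflation in several regions was proved in \cite{Ho07,Gr22}, and non-existence at $(s,l)=(2,3)$ in $d=4$ was proved in \cite{BGHN15}. Our proof averages the equations over very short times. A bounded solution then forces $\Re(Y_0)X_0$ and $|X_0|^2$ to be smoother than generic products are. When $s<\frac d2$ and $l<l_0$ we use instead a small-dispersion limit, in the spirit of \cite{CCT03}.

\section{Functional framework: adapted spaces and wave potentials}\label{sec:frame}

\subsection{Notation}
The letters $\lambda,\mu,\nu$ denote dyadic numbers $\ge1$. The Littlewood--Paley projector $P_\lambda$ localizes to $\frac\lambda2<|\xi|<2\lambda$, or to $|\xi|<2$ if $\lambda=1$, and $f_\lambda=P_\lambda f$. Fix a smooth even $\chi$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. The multipliers $P^{(t)}_{\le\sigma}$ and $C_{\le\sigma}$ have symbols $\chi(\tau/\sigma)$ and $\chi((\tau+|\xi|^2)/\sigma)$, and $P^{(t)}_\nu=P^{(t)}_{\le\nu}-P^{(t)}_{\le\nu/2}$. The operators $P^{(t)}_{\le\sigma}$, and $C_{\le\sigma}P_\lambda$ with $\sigma\sim\lambda^2$, are uniformly bounded on every $L^q_tL^p_x$. We set $2^*=\frac{2d}{d-2}$, $2_*=\frac{2d}{d+2}$, $v_L=e^{\imu t\na}Y_0$, and
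\[
\cI_0[F]=-\imu\int_0^te^{\imu(t-r)\Delta}F(r)\dd r,\qquad \cJ_0[G]=-\imu\int_0^te^{\imu(t-r)\na}G(r)\dd r.
\]

\subsection{Adapted spaces}
For $0\le a,b\le1$, the norms of \cite{CHN23} are
\begin{align*}
\|u\|_{S^{s,a,b}_\lambda}&=\lambda^s\|u\|_{L^\infty_tL^2_x}+\lambda^{s-2a}\|(\lambda+|\partial_t|)^au\|_{L^2_tL^{2^*}_x}+\lambda^{s-1+b}\Big\|\Big(\frac{\lambda+|\partial_t|}{\lambda^2+|\partial_t|}\Big)^a(\imu\partial_t+\Delta)u\Big\|_{L^2_{t,x}},\\
\|F\|_{N^{s,a,b}_\lambda}&=\lambda^{s-2}\|P^{(t)}_{\le(\lambda/2^8)^2}F\|_{L^\infty_tL^2_x}+\lambda^s\|C_{\le(\lambda/2^8)^2}F\|_{L^2_tL^{2_*}_x}+\lambda^{s-1+b}\Big\|\Big(\frac{\lambda+|\partial_t|}{\lambda^2+|\partial_t|}\Big)^aF\Big\|_{L^2_{t,x}},\\
\|V\|_{W^{l,a,\beta}_\lambda}&=\lambda^l\|V\|_{L^\infty_tL^2_x}+\lambda^{l-a}\|(\lambda+|\partial_t|)^aP^{(t)}_{\le(\lambda/2^8)^2}V\|_{L^\infty_tL^2_x}+\lambda^{\beta-1}\|(\imu\partial_t+\na)V\|_{L^2_{t,x}}.
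\end{align*}
We put $\|u\|_{S^{s,a,b}}^2=\sum_\lambda\|u_\lambda\|^2_{S^{s,a,b}_\lambda}$, and likewise for $N^{s,a,b}$ and $W^{l,a,\beta}$. On an interval we use restriction norms. The endpoint spaces are
\[
\bS=S^{s_0,0,0},\qquad \bW=W^{l_0,0,l_0}.
\]

Elements of $S^{s,a,b}$ and $W^{l,a,\beta}$ are continuous in time with values in $H^s$ and $H^l$, respectively. If $s>a$, then $S^{s,a,b}\subset L^2_tL^{2^*}_x$. For $a=0$, the middle term of the $W$-norm is bounded by the first. The norm of $\bS(I)$ is equivalent to the defining expression with all time norms taken over $I$, as one sees by extending with free solutions. In particular, solutions on adjacent intervals can be concatenated.

\begin{lemma}[Temporal regularity of waves]\label{lem:emb}
If $\frac12<\alpha\le1$ and $0\le a\le\alpha$, then $W^{l,0,l+\alpha}\subset W^{l,a,l+\alpha}$.
\end{lemma}

\begin{proof}
Only the middle term has to be estimated. The operator $\lambda^{-a}(\lambda+|\partial_t|)^aP^{(t)}_{\le16\lambda}$ is convolution with a kernel of bounded $L^1$-norm. So it suffices to treat temporal frequencies $16\lambda<\nu\le\lambda^2$. There the symbol of $\imu\partial_t+\na$ has size $\nu$. With $G=(\imu\partial_t+\na)V_\lambda$, Bernstein's inequality in time and Plancherel's theorem give
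\[
\sum_{16\lambda<\nu\le\lambda^2}\lambda^{l-a}\|(\lambda+|\partial_t|)^aP^{(t)}_\nu V_\lambda\|_{L^\infty_tL^2_x}\lesssim\lambda^l\sum_{\nu\le\lambda^2}\Big(\frac\nu\lambda\Big)^\alpha\nu^{-\frac12}\|G\|_{L^2_{t,x}}\lesssim\lambda^{l+\alpha-1}\|G\|_{L^2_{t,x}}.\qedhere
\]
\end{proof}

\subsection{Schr\"odinger equations with large wave potentials}
The next lemma is a variant of \cite[Theorem 7.1]{CHN23}. The splitting of the potential goes back to \cite[Section 4]{BGHN15}.

\begin{lemma}[Linear estimate]\label{lem:lin}
Let $(s,l,a,0,\beta)$ satisfy \eqref{eq:condS} with $s>a$. Let $V\in W^{l,a,\beta}$, and suppose that
\begin{equation}\label{eq:L1}
(\imu\partial_t+\na)V_\lambda\in L^1(\R_+;L^2)\quad\text{for every }\lambda.
\end{equation}
Then, for $f\in H^s$ and $F\in N^{s,a,0}$, the problem $(\imu\partial_t+\Delta-\Re V)u=F$, $u(0)=f$, has a solution $u=\cU_V[f]+\cI_V[F]$ on $\R_+$ with
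\[
\|u\|_{S^{s,a,0}(\R_+)}\le C_V(\|f\|_{H^s}+\|F\|_{N^{s,a,0}}).
\]
On each $[0,T]$, it is the only solution in $C_tL^2_x\cap L^2_tL^{2^*}_x$.
\end{lemma}

\begin{proof}
Fix an integer $k\ge s$ and a small $\eps>0$. We first write $V=V'+V''$ with
\begin{equation}\label{eq:split}
\|V'\|_{W^{l,a,\beta}}\le2\eps,\qquad \omega:=\|V''(\cdot)\|_{W^{k,d}_x}\in L^2(\R_+).
\end{equation}
Choose $N$ with $\|P_{>N}V\|_{W^{l,a,\beta}}\le\eps$. By \eqref{eq:L1}, $e^{-\imu t\na}P_{\le N}V(t)$ has a limit $g_+$ in $L^2$ as $t\to\infty$. Take $g$ with $\widehat g\in C_c^\infty(\{0<|\xi|<2N\})$ and $\|g-g_+\|_{L^2}\le\delta$. Let $R=P_{\le N}V-e^{\imu t\na}g$. Let $\theta_T(t)=\theta(t/T)$, where $\theta$ is smooth, vanishes for $t\le1$, and equals $1$ for $t\ge2$. Since $R$ has bounded frequency,
\[
\|\theta_TR\|_{W^{l,a,\beta}}\le C_N\big(\|\theta_TR\|_{L^\infty_tL^2_x}+\|(\imu\partial_t+\na)(\theta_TR)\|_{L^2_{t,x}}\big)\le C_N'(\delta+o(1))
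\]
as $T\to\infty$. Here we used $\|\partial_t\theta_T\|_{L^2}\sim T^{-1/2}$. For $\delta$ small and $T$ large, set
\[
V'=P_{>N}V+\theta_TR,\qquad V''=(1-\theta_T)R+e^{\imu t\na}g.
\]
Then \eqref{eq:split} follows from Bernstein's inequality and the dispersive bound $\|e^{\imu t\na}g\|_{W^{k,d}}\lesssim\langle t\rangle^{-(d-1)(\frac12-\frac1d)}$, in which the exponent is at most $-\frac34$.

By Lemmas \ref{lem:A1} and \ref{lem:A2}, a Neumann series solves the problem with potential $V'$. This defines a bounded operator $\mathcal L\colon H^s\times N^{s,a,0}\to S^{s,a,0}$, and $\mathcal L(f,F)(t)$ depends only on $f$ and $F|_{[0,t]}$ when $t>0$. Bernstein's inequality and the embedding $W^{s,2_*}\subset B^s_{2_*,2}$ give $\|F\|_{N^{s,a,0}}\lesssim\|F\|_{L^2_tW^{s,2_*}_x}$. Leibniz' rule and interpolation give $\|\Re(V'')u\|_{W^{s,2_*}}\lesssim\omega\|u\|_{H^s}$.

Define $u^{(0)}=\mathcal L(f,F)$ and $u^{(j+1)}=\mathcal L(0,\mathbf 1_{\R_+}\Re(V'')u^{(j)})$. Then
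\[
\|u^{(j+1)}(t)\|_{H^s}^2\le C\int_0^t\omega^2\|u^{(j)}\|_{H^s}^2\dd r,\qquad \|u^{(j+1)}\|_{S^{s,a,0}}^2\le C\int_0^\infty\omega^2\|u^{(j)}\|_{H^s}^2\dd r.
\]
Hence $\|u^{(j)}\|^2_{S^{s,a,0}}\lesssim\frac1{j!}(C\|\omega\|_{L^2}^2)^j\|u^{(0)}\|^2_{S^{s,a,0}}$, and $u=\sum_ju^{(j)}$ is the required solution.

Finally, $V\in C([0,T];L^{d/2})$ is the sum of a bounded function and a function that is small in $L^\infty_tL^{d/2}_x$. Uniqueness therefore follows from the endpoint Strichartz estimate \cite{KT98}, applied on short intervals.
\end{proof}

\section{Global control of geometric Brownian motions}

Coefficients $h$ are always extended by zero to $t<0$. Let
\[
\|h\|_{V^3}=\sup_{t_0<\dots<t_J}\Big(\sum_j|h(t_j)-h(t_{j-1})|^3\Big)^{\frac13},
\]
with $t_j\in\R$. Then $\|h\|_{L^\infty}\le\|h\|_{V^3}$, and $\|h\mathbf 1_I\|_{V^3}\lesssim\|h\|_{V^3}$ for every interval $I$. Cutting $\R$ into intervals of length $|r|$ shows that $\|h(\cdot+r)-h\|_{L^3}^3\le|r|\|h\|_{V^3}^3$. Consequently,
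\begin{equation}\label{eq:besov}
\|h-P^{(t)}_{\le\sigma}h\|_{L^3}\lesssim\sigma^{-\frac13}\|h\|_{V^3}.
\end{equation}

\begin{lemma}[Uniform tail bound]\label{lem:tail}
Let $h$ be given by \eqref{eq:h} with $c>0$, and let $\Theta=\|h\|_{V^3}+c\|h\|_{L^2}$. Then $\PP(\Theta>A)\le C/A$ for all $A>0$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume $A>1$. Let $T_A=\inf\{t:h(t)\ge A\}$. Since $h$ is a positive martingale with $h(0)=1$, we have $\PP(T_A<\infty)\le1/A$. The stopped martingale $M=h(\cdot\wedge T_A)$ satisfies $\E M_\infty^2\le A\,\E M_\infty=A$. L\'epingle's inequality \cite{Le76}, together with Doob's inequality, states that $\E\|M\|_{V^3}^2\lesssim\E M_\infty^2$ for continuous $L^2$-bounded martingales. Thus $\E(\|M\|_{V^3}^2+\langle M\rangle_\infty)\lesssim A$.

On $\{T_A=\infty\}$ we have $M=h$ and $\langle M\rangle_\infty=4c^2\|h\|_{L^2}^2$. Chebyshev's inequality gives $\PP(\Theta>A,\,T_A=\infty)\lesssim1/A$.
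\end{proof}

In particular, $\sup h$ and $\langle h\rangle_\infty$ are finite almost surely. The next lemma is the step that avoids any loss of derivatives.

\begin{lemma}[Inserting the noise into a Duhamel integral]\label{lem:ito}
Let $h$ be given by \eqref{eq:h} and let $l\in\R$. For each $\lambda$, let $g_\lambda$ be a bounded, progressively measurable, $L^2(\R^d)$-valued process. Then, almost surely,
\[
\sum_\lambda\lambda^{2l}\sup_{t\ge0}\Big\|\int_0^tg_\lambda\dd r\Big\|_{L^2}^2<\infty\quad\Longrightarrow\quad\sum_\lambda\lambda^{2l}\sup_{t\ge0}\Big\|\int_0^thg_\lambda\dd r\Big\|_{L^2}^2<\infty.
\]
\end{lemma}

\begin{proof}
Put $w_\lambda(t)=\int_0^tg_\lambda\dd r$ and $M_\lambda(t)=\int_0^tw_\lambda\dd h$. Since $w_\lambda$ has locally finite variation, It\^o's product rule gives
\[
\int_0^thg_\lambda\dd r=h(t)w_\lambda(t)-M_\lambda(t).
\]
The first term on the right has the required bound because $\sup h<\infty$.

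For the second term, let $Q(t)=\sum_\lambda\lambda^{2l}\int_0^t\|w_\lambda\|_{L^2}^2\dd\langle h\rangle\in[0,\infty]$. This process is adapted, increasing, and left-continuous. Hence $\sigma_m=\inf\{t:Q(t)>m\}$ is a stopping time and $Q(\sigma_m)\le m$. By Doob's inequality and It\^o's isometry in $L^2(\R^d)$,
\[
\E\sum_\lambda\lambda^{2l}\sup_{t<\sigma_m}\|M_\lambda(t)\|_{L^2}^2\le4\,\E Q(\sigma_m)\le4m.
\]
So the sum is finite almost surely, simultaneously for all $m\in\mathbb N$. If the hypothesis of the implication holds, then $Q(\infty)<\infty$ because $\langle h\rangle_\infty<\infty$. Thus $\sigma_m=\infty$ for some $m$, and the conclusion follows.
\end{proof}

\section{Trilinear estimate for the stochastic wave nonlinearity}

For a real function $h\in V^3\cap L^2$, define the symmetric real-bilinear map
\[
\cB_h(\varphi,\psi)=-\cJ_0\big[h\na\Re(\overline\varphi\psi)\big].
\]
The wave equation in \eqref{eq:RZ} then reads $v=v_L+\cB_h(z,z)$.

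\begin{theorem}[Endpoint trilinear estimate]\label{thm:tri}
Let $\varphi,\psi\in\bS$, and put $p_\lambda=\|\varphi_\lambda\|_{S^{s_0,0,0}_\lambda}$ and $q_\mu=\|\psi_\mu\|_{S^{s_0,0,0}_\mu}$. Then
\[
\|\cB_h(\varphi,\psi)\|_{\bW}\lesssim\sum_{\lambda,\mu}k_h(\lambda,\mu)p_\lambda q_\mu,\qquad k_h(\lambda,\mu)=\min\Big\{\|h\|_{V^3}\Big(\frac{\lambda\wedge\mu}{\lambda\vee\mu}\Big)^{\frac16},\ \|h\|_{L^2}(\lambda\mu)^{\frac12}\Big\}.
\]
\end{theorem}

\begin{proof}
By symmetry, it suffices to prove $\|\cJ_0[\na G]\|_{\bW}\lesssim k_h(\lambda,\mu)$ for $G=h\overline{\varphi_\lambda}\psi_\mu$ with $\mu\le\lambda$ and $p_\lambda=q_\mu=1$. The argument applies equally to $\overline G$. Recall that $s_0=l_0+\frac12$. Bernstein's and H\"older's inequalities give
\begin{equation}\label{eq:bern}
\|\psi_\mu\|_{L^2_tL^\infty_x}\lesssim\mu^{\frac12},\quad\|\psi_\mu\|_{L^\infty_{t,x}}\lesssim\mu^{\frac32},\quad\|\psi_\mu\|_{L^2_tL^d_x}\lesssim\mu^{-\frac12},\quad\|\psi_\mu\|_{L^6_tL^d_x}\lesssim\mu^{\frac16}.
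\end{equation}
The last bound interpolates the third with $\|\psi_\mu\|_{L^\infty_tL^d_x}\lesssim\mu^{1/2}$.

\smallskip\noindent{\bf $(i)$ Direct estimates.}
The spatial frequencies of $G$ are $O(\lambda)$ and $l_0\ge0$, so
\[
\|\cJ_0[\na G]\|_{\bW}\lesssim\lambda^{l_0+1}\|G\|_{L^1_tL^2_x}+\lambda^{l_0}\|G\|_{L^2_{t,x}}.
\]
Placing $\varphi_\lambda$ in $L^\infty_tL^2_x$ or $L^2_tL^{2^*}_x$ and using \eqref{eq:bern}, we obtain
\begin{align}
\lambda^{l_0+1}\|G\|_{L^1_tL^2_x}&\lesssim\min\big\{\|h\|_{L^\infty}(\lambda/\mu)^{\frac12},\ \|h\|_{L^2}(\lambda\mu)^{\frac12}\big\},\notag\\
\lambda^{l_0}\|G\|_{L^2_{t,x}}&\lesssim\min\big\{\|h\|_{L^\infty}(\mu/\lambda)^{\frac12},\ \|h\|_{L^2}\lambda^{-\frac12}\mu^{\frac32}\big\}.\label{eq:GL2}
\end{align}
This proves the bound by $\|h\|_{L^2}(\lambda\mu)^{1/2}$. It also proves the bound involving $\|h\|_{V^3}$ when $\mu\ge2^{-10}\lambda$.

\smallskip\noindent{\bf $(ii)$ High-low interaction.}
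Let $\mu<2^{-10}\lambda$, so that $G$ has spatial frequency in $\{\lambda/4<|\xi|<4\lambda\}$. In view of \eqref{eq:GL2}, it remains to bound $\lambda^{l_0}\|\cJ_0[\na G]\|_{L^\infty_tL^2_x}$. With $\sigma=2^{-6}\lambda^2$ put
\[
h'=P^{(t)}_{\le\sigma}h,\qquad\varphi'=C_{\le\sigma}\varphi_\lambda,\qquad\psi'=P^{(t)}_{\le\sigma}\psi_\mu,\qquad G'=h'\overline{\varphi'}\psi'.
\]
The temporal frequencies of $G'$ satisfy $|\tau|\ge\lambda^2/4-6\sigma\ge\lambda^2/8$. Those of $H=e^{-\imu t\na}G'$ therefore satisfy $|\tau|\ge\lambda^2/16$. By the Cauchy--Schwarz inequality in $\tau$, $\|\partial_t^{-1}H\|_{L^\infty_tL^2_x}\lesssim\lambda^{-1}\|H\|_{L^2_{t,x}}$. Estimating $G'$ as in \eqref{eq:GL2}, we get
\[
\lambda^{l_0}\|\cJ_0[\na G']\|_{L^\infty_tL^2_x}\lesssim\lambda^{l_0}\|G'\|_{L^2_{t,x}}\lesssim\|h\|_{L^\infty}(\mu/\lambda)^{\frac12}.
\]

The remainder is
\[
G-G'=h\overline{(\varphi_\lambda-\varphi')}\psi_\mu+h\overline{\varphi'}(\psi_\mu-\psi')+(h-h')\overline{\varphi'}\psi'.
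\]
Both $\varphi_\lambda-\varphi'$ and $\psi_\mu-\psi'$ have Fourier support in $\{|\tau+|\xi|^2|\gtrsim\lambda^2\}$. Hence
\[
\|\varphi_\lambda-\varphi'\|_{L^2_{t,x}}\lesssim\lambda^{-1-s_0},\qquad\|\psi_\mu-\psi'\|_{L^2_tL^d_x}\lesssim\mu^{\frac{d-2}2}\lambda^{-2}\mu^{1-s_0}=\lambda^{-2}\mu^{\frac32}.
\]
Also $\|\varphi'\|_{L^2_tL^{2^*}_x}\lesssim\lambda^{-s_0}$. Together with \eqref{eq:bern} and \eqref{eq:besov}, H\"older's inequality yields
\[
\lambda^{l_0+1}\|G-G'\|_{L^1_tL^2_x}\lesssim\|h\|_{L^\infty}\big(\lambda^{-\frac12}\mu^{\frac12}+\lambda^{-\frac32}\mu^{\frac32}\big)+\|h\|_{V^3}\lambda^{-\frac23}\lambda^{\frac12}\mu^{\frac16}\lesssim\|h\|_{V^3}(\mu/\lambda)^{\frac16}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:tri}
\begin{enumerate}[(i)]
\item For $0\le\gamma<\frac12$,
\[
\|\cB_h(\varphi,\psi)\|_{\bW}\lesssim_\gamma\|h\|_{V^3}^{1-2\gamma}\|h\|_{L^2}^{2\gamma}\|\varphi\|_{S^{s_0+\gamma,0,0}}\|\psi\|_{S^{s_0+\gamma,0,0}}.
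\]
\item Fix $\varphi\in\bS$ and $A>0$. The operator norm $\eta_h(\varphi)$ of $\cB_h(\varphi,\cdot)\colon\bS\to\bW$ tends to zero as $\|h\|_{L^2}\to0$, uniformly for $\|h\|_{V^3}\le A$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), bound $k_h$ by the geometric mean of its two entries with weights $1-2\gamma$ and $2\gamma$, and apply Schur's test. For (ii), we have $\eta_h(\varphi)\lesssim\|\sum_\lambda k_h(\lambda,\mu)p_\lambda\|_{\ell^2_\mu}$. The first entry of $k_h$ provides an $\ell^2_\mu$ majorant and the second tends to zero pointwise, so dominated convergence applies.
\end{proof}

Both estimates pass to restriction norms, because $\cB_h(\varphi,\psi)(t)$ depends only on the values of $h,\varphi,\psi$ on $[0,t]$.

\section{Well-posedness at the endpoint regularity}

In this section $h$ is deterministic and $(X_0,Y_0)\in H^{s_0}\times H^{l_0}$.

\begin{proposition}[Global solutions]\label{prop:global}
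System \eqref{eq:RZ} has a solution on $\R_+$ with $z\in\bS(\R_+)$ under either of the following conditions:
\begin{enumerate}[(i)]
\item $\|h\|_{V^3}\le A$ and $\|h\|_{L^2}\le\delta$, where $\delta=\delta(A,X_0,Y_0)>0$;
\item $0\le\gamma<\frac12$, $h\in V^3\cap L^2$, and $\|h\|_{V^3}^{1-2\gamma}\|h\|_{L^2}^{2\gamma}\|X_0\|_{H^{s_0+\gamma}}^2\le\eps$, where $\eps=\eps(\gamma,Y_0)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
All norms are taken on $\R_+$. Let $z_L=\cU_{v_L}[X_0]$. We seek a fixed point of
\[
\Phi(z)=z_L+\cI_{v_L}\big[\Re(\cB_h(z,z))z\big].
\]
The tuple $(s_0+\gamma,l_0,0,0,l_0)$ satisfies \eqref{eq:condS} for $0\le\gamma<\frac12$. By Lemmas \ref{lem:lin} and \ref{lem:A2}, with constants depending on $\gamma$ and $Y_0$,
\begin{equation}\label{eq:K}
\|z_L\|_{S^{s_0+\gamma,0,0}}\lesssim\|X_0\|_{H^{s_0+\gamma}},\qquad\|\cI_{v_L}[\Re(\rho)z]\|_{S^{s_0+\gamma,0,0}}\lesssim\|\rho\|_{\bW}\|z\|_{S^{s_0+\gamma,0,0}}.
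\end{equation}
In case (ii), \eqref{eq:K} and Corollary \ref{cor:tri}(i) show that $\Phi$ is a contraction of the ball of radius $2\|z_L\|_{S^{s_0+\gamma,0,0}}$ about zero, provided $\eps$ is small.

In case (i), take $\gamma=0$, $R=1+\|z_L\|_{\bS}$, and $\eta=\eta_h(z_L)$. Let $z,z'$ lie in the ball of radius $r\le1$ about $z_L$ in $\bS$. Expanding about $z_L$ and using Corollary \ref{cor:tri}, we find
\[
\|\cB_h(z,z)\|_{\bW}\lesssim\eta R+Ar^2,\qquad\|\cB_h(z,z)-\cB_h(z',z')\|_{\bW}\lesssim(\eta+Ar)\|z-z'\|_{\bS}.
\]
So for some $K=K(Y_0)$,
\[
\|\Phi(z)-z_L\|_{\bS}\le KR(\eta R+Ar^2),\qquad\|\Phi(z)-\Phi(z')\|_{\bS}\le KR(\eta+Ar)\|z-z'\|_{\bS}.
\]
Choose $r$ with $KRAr\le\frac14$. Then choose $\delta$ by Corollary \ref{cor:tri}(ii) so that $KR^2\eta\le\frac r4$. With these choices $\Phi$ is a contraction of the ball. In both cases we set $v=v_L+\cB_h(z,z)$.
\end{proof}

\begin{proposition}[Maximal solutions]\label{prop:max}
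Let $h$ be continuous on $\R_+$, with finite $3$-variation on bounded intervals. Then \eqref{eq:RZ} has a unique maximal solution on an interval $[0,T^*)$ with $T^*>0$, and $\|z(t)\|_{L^2}=\|X_0\|_{L^2}$. For each $t$, the indicator of $\{T^*>t\}$ and the solution on $[0,t]$ are Borel functions of $h|_{[0,t]}$.
\end{proposition}

\begin{proof}
The coefficients $h(t_0+\cdot)\mathbf 1_{[0,\delta]}$ are bounded in $V^3$ and tend to zero in $L^2$ as $\delta\to0$. By Proposition \ref{prop:global}(i), a local solution exists, and every solution on $[0,t_0]$ extends beyond $t_0$.

For uniqueness, let $(z,v)$ and $(z',v')$ be solutions on $[0,T]$ that agree on $[0,t_0]$, where $t_0<T$. Extend $v$ as $V=v_L+\cB_{h\mathbf 1_{[0,T]}}(z,z)\in\bW$. Condition \eqref{eq:L1} holds by Bernstein's inequality, because $|z|^2\in L^1_tL^{d/(d-2)}_x$ and $\frac d{d-2}\le2$. On $I=[0,t_0+\delta]$ we have
\[
v-v'=\cB_{h\mathbf 1_{[t_0,t_0+\delta]}}(z+z',z-z'),\qquad z-z'=\cI_V[\Re(v-v')z'].
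\]
Lemmas \ref{lem:lin} and \ref{lem:A2} and Corollary \ref{cor:tri}(ii) give $\|z-z'\|_{\bS(I)}\le o(1)\|z-z'\|_{\bS(I)}$ as $\delta\to0$. So the solutions agree beyond $t_0$, and hence on $[0,T]$. This yields the unique maximal solution.

Mass conservation follows by computing $\frac{\mathrm d}{\mathrm dt}\|P_{\le N}z\|_{L^2}^2$ and letting $N\to\infty$. The limit is justified since $z\in L^2_tL^{2^*}_x$ and $\Re(v)z\in L^2_tL^{2_*}_x$ locally in time.

For measurability, consider the triples $(h,z,v)$ in the Polish space $C([0,t])\times C([0,t];H^{s_0}\times H^{l_0})$ such that $h$ has finite $3$-variation and $(z,v)$ is a solution on $[0,t]$. They form a Borel set, since the equations define a closed set and the $V^3$- and $\bS$-norms are lower semicontinuous. By uniqueness, the projection of this set onto $h$ is injective. By the Lusin--Souslin theorem \cite[Section 15.A]{Ke95}, its image is Borel and its inverse is a Borel map. The image is exactly the set where $T^*>t$.
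\end{proof}

\section{Persistence of regularity}

Now let $h$ be given by \eqref{eq:h} with $c>0$. By Lemma \ref{lem:tail} and Proposition \ref{prop:max}, there is a unique maximal solution $(z,v)$. Its existence time $\tau^*$ is a positive stopping time. The process $\mathbf 1_{\{t<\tau^*\}}z(t)$ is adapted and right-continuous, hence progressively measurable. Define
\[
E_T=\{\tau^*>T\}\quad(0<T<\infty),\qquad E_\infty=\{\tau^*=\infty,\ \|z\|_{\bS(\R_+)}<\infty\}.
\]

\begin{proposition}\label{prop:pers}
Let $(s,l)$ satisfy \eqref{eq:regime}, let $(X_0,Y_0)\in H^s\times H^l$, and let $T\in(0,\infty]$. Almost surely on $E_T$, we have $(z,v)\in C([0,T);H^s\times H^l)$. Almost surely on $E_\infty$, the solution scatters in $H^s\times H^l$.
\end{proposition}

\begin{proof}
All assertions below hold almost surely on $E_T$. Put
\[
V=v_L+\cB_{h\mathbf 1_{[0,T)}}(z,z)\in\bW,\qquad u=\cU_V[X_0]\in\bS(\R_+).
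\]
As before, $V$ satisfies \eqref{eq:L1}. Moreover, $(u,V)=(z,v)$ on $[0,T)$. We alternate between two implications.

\smallskip\noindent{\bf $\bullet$ Schr\"odinger step S$(s',l',a,b,\beta)$.}
\emph{Suppose that the tuple satisfies \eqref{eq:condS}, that $a<s'\le s$, and that $V\in W^{l',a,\beta}$. Then $u\in S^{s',a,b}(\R_+)$, and $e^{-\imu t\Delta}u(t)$ converges in $H^{s'}$ as $t\to\infty$.}

Condition \eqref{eq:condS} remains true when $b$ is replaced by $0$. So Lemma \ref{lem:lin}, including its uniqueness statement, gives $u\in S^{s',a,0}(\R_+)$. By Lemma \ref{lem:A2}, $\Re(V)u\in N^{s',a,b}(\R_+)$. The claim now follows from Lemma \ref{lem:A1}.

\smallskip\noindent{\bf $\bullet$ Wave step W$(s',l',b,\beta)$.}
\emph{Suppose that the tuple satisfies \eqref{eq:condW}, that $l'\le l$, and that $u\in S^{s',0,b}(\R_+)$. Then $V\in W^{l',0,\beta}$, and $e^{-\imu t\na}V(t)$ converges in $H^{l'}$ as $t\to\infty$.}

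On the whole probability space, define
\[
g_\lambda(t)=\mathbf 1_{\{t<T\wedge\tau^*\}}e^{-\imu t\na}P_\lambda\na|z(t)|^2.
\]
This process is progressively measurable. It is bounded in $L^2$ by mass conservation and Bernstein's inequality. On $E_T$, Lemma \ref{lem:A3} applied to $u$ yields
\[
\sum_\lambda\Big(\lambda^{2l'}\sup_{t\ge0}\Big\|\int_0^tg_\lambda\dd r\Big\|_{L^2}^2+\lambda^{2\beta-2}\|g_\lambda\|_{L^2_{t,x}}^2\Big)\lesssim\|u\|_{S^{s',0,b}(\R_+)}^4<\infty.
\]
By Lemma \ref{lem:ito} and $\sup h<\infty$, the sum remains finite when $g_\lambda$ is replaced by $hg_\lambda$. Since
\[
e^{-\imu t\na}V_\lambda(t)=P_\lambda Y_0+\imu\int_0^thg_\lambda\dd r\qquad(t\ge0),
\]
we obtain $V\in W^{l',0,\beta}$. Each $e^{-\imu t\na}V_\lambda(t)$ converges in $L^2$ by \eqref{eq:L1}. The summability just proved then gives convergence in $H^{l'}$.

\smallskip
It remains to reach $s'=s$ and $l'=l$ in finitely many steps. We use the form $l\le2s-l_0-1$ of the condition $s\ge\frac l2+\frac{d-2}4$. The conditions on $\beta$ in \eqref{eq:condW} hold whenever $s'\ge s_0$ and $\beta=s'-\frac12$.

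\smallskip\noindent{\bf $\bullet$ Along the line $s'=l'+\frac12$.}
Let $\bar s=\min\{s,l+\frac12\}\ge s_0$. Suppose that $V\in W^{\sigma-\frac12,0,\sigma-\frac12}$ for some $\sigma\in[s_0,\bar s]$; this holds for $\sigma=s_0$. With $\sigma'=\min\{\sigma+\frac14,\bar s\}$, apply
\[
\mathrm S(\sigma',\sigma-\tfrac12,0,0,\sigma-\tfrac12),\qquad\text{then}\qquad\mathrm W(\sigma',\sigma'-\tfrac12,0,\sigma'-\tfrac12).
\]
The first tuple satisfies \eqref{eq:condS} because $\sigma'-(\sigma-\frac12)<1$. The second satisfies \eqref{eq:condW} because $\sigma'\ge s_0$. After finitely many rounds,
\[
u\in S^{\bar s,0,0}(\R_+),\qquad V\in W^{\bar s-\frac12,0,\bar s-\frac12},
\]
with convergence in $H^{\bar s}\times H^{\bar s-\frac12}$.

\smallskip\noindent{\bf Case 1: $l<s<l+1$.}
If $s\le l+\frac12$, conclude with W$(s,l,0,s-\frac12)$. Otherwise conclude with S$(s,l,0,0,l)$.

\smallskip\noindent{\bf Case 2: $s\le l\le s+1$.}
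Here $\bar s=s$, and $s\le l\le2s-l_0-1$ gives $s\ge l_0+1$. Set
\[
b=\tfrac12(1+l-s)\in[\tfrac12,1],\qquad\kappa=s-\tfrac12(1-b)\le s.
\]
If $b=1$, then $l=s+1$ and \eqref{eq:regime} forces $s>\frac d2$. Apply successively
\[
\mathrm W(s,\kappa,0,s-\tfrac12),\qquad\mathrm S(s,\kappa,0,b,s-\tfrac12),\qquad\mathrm W(s,l,b,s-\tfrac12).
\]
For the first step, $\kappa\le s\le l\le2s-l_0-1$, and $\kappa=s$ occurs only if $s>\frac d2$.

For the second step, $s-\kappa\le1-b$ and $\kappa>l_0+b$. Also $b\le\frac12(s-l_0)\le s-\frac12-l_0$, and $s-\frac12>l_0+1$ if $b=1$.

For the third step, $l\le s+b$. The pair $(\frac d2,\frac d2+1)$ is excluded by \eqref{eq:regime}, and $(l_0+1,l_0+1+b)$ violates $l\le2s-l_0-1$.

\smallskip\noindent{\bf Case 3: $l+1\le s\le l+2$.}
Here $V\in W^{l,0,l}$. Set
\[
a=\tfrac34(s-l)-\tfrac12,\qquad\alpha=\max\{a,\tfrac34\},\qquad s'=l+\tfrac12(1+\alpha).
\]
If $l=l_0$, then \eqref{eq:regime} gives $s<l+2$, so $\alpha<1$. Apply
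\[
\mathrm S(s',l,0,0,l),\qquad\text{then}\qquad\mathrm W(s',l,0,l+\alpha).
\]
These steps are allowed because $l+\alpha\le s'\le l+1$, with equalities only if $l>l_0$, and because $2s'-l_0-1\ge l+\alpha$. Lemma \ref{lem:emb} then gives $V\in W^{l,a,l+\alpha}$.

We conclude with S$(s,l,a,0,l+\alpha)$. Indeed, $s>a$ and $2a\le s-l\le a+1$, and $l+\alpha\ge\max\{s-1,l_0+a\}$. The exceptional pair $(l_0+1+a,l_0)$ would require $s=l+2$ and $l=l_0$, which is excluded.

In every case, $(u,V)$ is continuous in $H^s\times H^l$ and scatters in this space.
\end{proof}

\section{Noise-regularization on scattering}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Proposition \ref{prop:max} and from Proposition \ref{prop:pers} applied to all rational $T$.

By Proposition \ref{prop:pers}, the probability of scattering in $H^s\times H^l$ is at least $\PP(E_\infty)$. By uniqueness, $E_\infty$ occurs whenever Proposition \ref{prop:global} applies to the path $h$.

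Fix $A>0$. On $\{\Theta\le A\}$ we have $\|h\|_{V^3}\le A$ and $\|h\|_{L^2}\le A/c$. So Proposition \ref{prop:global}(i) applies once $c\ge A/\delta(A,X_0,Y_0)$. Lemma \ref{lem:tail} gives $\liminf_{c\to\infty}\PP(E_\infty)\ge1-C/A$. Letting $A\to\infty$ proves (ii).

For (iii), note that $\|h\|_{V^3}^{1-2\gamma}\|h\|_{L^2}^{2\gamma}\le\Theta c^{-2\gamma}$. Proposition \ref{prop:global}(ii) and Lemma \ref{lem:tail} yield
\[
1-\PP(E_\infty)\le\PP\big(\Theta c^{-2\gamma}\|X_0\|^2_{H^{s_0+\gamma}}>\eps\big)\le C\eps^{-1}\|X_0\|^2_{H^{s_0+\gamma}}c^{-2\gamma}.\qedhere
\]
\end{proof}

\section{Non-existence outside the well-posedness regime}

\subsection{Product estimates}
For $q\in\R$ let $D_q(\lambda)=(\sum_{\mu\le\lambda}\mu^{d-2q})^{1/2}$. This is comparable to $\lambda^{\frac d2-q}$, $(\log2\lambda)^{1/2}$, or $1$, according as $q<\frac d2$, $q=\frac d2$, or $q>\frac d2$. Inspecting these three cases shows that \eqref{eq:regime} holds if and only if both sequences
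\[
\Gamma_1(\lambda)=\lambda^{s-l-2}D_s(\lambda),\qquad\Gamma_2(\lambda)=\lambda^{l-s-1}D_s(\lambda)
\]
are bounded. Each of them is either bounded or tends to infinity.

\begin{lemma}\label{lem:prod}
If $p\le q$ and $p+q>0$, then
\begin{equation}\label{eq:prod}
\|P_\lambda(fg)\|_{L^2}\lesssim\lambda^{-p}D_q(\lambda)\|f\|_{H^p}\|g\|_{H^q}.
\end{equation}
For each $\lambda\ge4$, the reverse inequality holds for some real nonzero $f,g$, with a constant independent of $\lambda$.
\end{lemma}

\begin{proof}
Bernstein's inequality gives $\|P_{\le\lambda}g\|_{L^\infty}\lesssim D_q(\lambda)\|g\|_{H^q}$. So the high-low, low-high, and high-high interactions contribute $\lambda^{-p}D_q(\lambda)$, $\lambda^{-q}D_p(\lambda)$, and $\lambda^{\frac d2-p-q}$. The first of these dominates the other two.

For the converse, take $\widehat f=\mathbf 1_{\{\lambda/4<|\xi|<4\lambda\}}$ and $\widehat g=\langle\xi\rangle^{-2q}\mathbf 1_{\{|\xi|\le\lambda/4\}}$. On the support of the symbol of $P_\lambda$ we have $\widehat f*\widehat g=\int\widehat g\sim D_q(\lambda)^2$. Also $\|f\|_{H^p}\sim\lambda^{p+\frac d2}$ and $\|g\|_{H^q}\sim D_q(\lambda)$.
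\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
For $M\in\mathbb N$, let $F_M\subset H^s\times H^l$ be the set of data with the following property: for some continuous $h\colon[0,\frac1M]\to[\frac12,2]$, there is a pair $(z,v)$ satisfying \eqref{eq:RZ} on $[0,\frac1M]$ with $\|z(t)\|_{H^s}+\|v(t)\|_{H^l}\le M$.

A pair as in the theorem is continuous in $H^{-k}$ for large $k$, by \eqref{eq:prod}, and its data belong to some $F_M$. By Baire's theorem, it suffices to show that each $\overline{F_M}$ has empty interior. We can then take $\mathcal G$ to be the complement of $\bigcup_M\overline{F_M}$.

Suppose that $\overline{F_M}$ contains a ball with center $(X_*,Y_*)$. Fix $0<\delta<\min\{1,s,s+l\}$. Constants below may depend on $M$, but not on the datum in $F_M$. Write $n=\Re v$. Since $h|z|^2$ is real, $\partial_tn=-\na\Im v$. Interpolation between $H^{l-1}$ and $H^l$ gives
\begin{equation}\label{eq:n}
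\|n(t)-n(0)\|_{H^{l-\delta}}\lesssim t^\delta.
\end{equation}

\smallskip\noindent{\bf Case 1: $\Gamma_1$ is bounded and $\Gamma_2\to\infty$.}
Since $D_s(\lambda)\ge\lambda^{\frac d2-s}$, we have $l\ge l_0$, and so $D_l(\mu)\lesssim\mu^2$. Whether $l\le s$ or $l>s$, \eqref{eq:prod} gives $\|P_\mu(nz)\|_{L^2}\lesssim\mu^{2-s}$. The Schr\"odinger equation then yields $\|P_\mu(z(t)-X_0)\|_{L^2}\lesssim\mu^{-s}\min\{1,t\mu^2\}$. Hence $\|z(t)-X_0\|_{H^{s-\delta}}\lesssim t^{\delta/2}$, and by \eqref{eq:prod}
\[
\|P_\lambda(|z(t)|^2-|X_0|^2)\|_{L^2}\lesssim(t\lambda^2)^{\frac\delta2}\lambda^{-s}D_s(\lambda).
\]
Fix $\eps\in(0,1)$ and let $t=\eps\lambda^{-2}$ with $\lambda$ large. Integrating the wave equation gives $\|\int_0^thP_\lambda|z|^2\dd r\|_{L^2}\lesssim\lambda^{-l-1}$. Since $\int_0^th\dd r\sim t$, we obtain
\[
\|P_\lambda|X_0|^2\|_{L^2}\lesssim\big(\eps^{-1}\Gamma_2(\lambda)^{-1}+\eps^{\frac\delta2}\big)\lambda^{-s}D_s(\lambda).
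\]
As $\eps$ is arbitrary, $\|P_\lambda|X_0|^2\|_{L^2}=o(\lambda^{-s}D_s(\lambda))$ uniformly on $F_M$. By continuity, the same holds uniformly on the ball. For real $f,g$ we have
\[
2fg=|X_*+f+g|^2-|X_*+f|^2-|X_*+g|^2+|X_*|^2.
\]
Thus $\|P_\lambda(fg)\|_{L^2}=o(\lambda^{-s}D_s(\lambda))$ uniformly for real $f,g$ in a small ball of $H^s$. This contradicts Lemma \ref{lem:prod}.

\smallskip\noindent{\bf Case 2: $\Gamma_1\to\infty$ and $s\ge\frac d2$.}
Then $l\le s-2$, and $\Gamma_1$ is nondecreasing with $\Gamma_1\ge1$. By \eqref{eq:prod} and the Schr\"odinger equation, $\|\partial_tz_\mu\|_{L^2}\lesssim\mu^{2-s}\Gamma_1(\mu)$. Fix $K\ge1$ and let $t=K\lambda^{-2}\Gamma_1(\lambda)^{-1}$, so that $t\lambda^2\to0$. For $r\le t$,
\[
\|P_\mu(z(r)-X_0)\|_{L^2}\lesssim K\mu^{-s}\min\{1,(\mu/\lambda)^2\},\qquad\text{hence}\qquad\|z(r)-X_0\|_{H^{s-\delta}}\lesssim K\lambda^{-\delta}.
\]
Combining this with \eqref{eq:n} and \eqref{eq:prod}, we get
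\[
\|P_\lambda(n(r)z(r)-n(0)X_0)\|_{L^2}\lesssim(t\lambda)^\delta\lambda^{-l}D_s(\lambda)+K\lambda^{-l-\delta}D_{s-\delta}(\lambda)=o(\lambda^{-l}D_s(\lambda)).
\]
The last step uses $\lambda^{-\delta}D_{s-\delta}(\lambda)=o(D_s(\lambda))$, which holds for $s\ge\frac d2$.

Integrating the Schr\"odinger equation gives $\|\int_0^tP_\lambda(nz)\dd r\|_{L^2}\lesssim\lambda^{-s}$ for large $\lambda$. Dividing by $t$, we find
\[
\|P_\lambda(\Re(Y_0)X_0)\|_{L^2}\lesssim(K^{-1}+o(1))\lambda^{-l}D_s(\lambda).
\]
As $K$ is arbitrary, the left side is $o(\lambda^{-l}D_s(\lambda))$ uniformly on the ball. Take the second difference at $(X_*,Y_*)$ in real directions $(g,0)$ and $(0,f)$. It equals $P_\lambda(fg)$, and we again contradict Lemma \ref{lem:prod}.

\smallskip\noindent{\bf Case 3: $\Gamma_1\to\infty$ and $s<\frac d2$.}
Then $-\frac d2<-s<l-\delta<l<\frac d2-2$. For $|p|<\frac d2$ let $R^p_\lambda f=\lambda^{p-\frac d2}f(\cdot/\lambda)$. These operators have three properties.
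\begin{itemize}
\item They are uniformly bounded from $H^p$ to $H^p_{\rm loc}$. Indeed, for $p\ge0$ they preserve the norm of $\dot H^p\subset H^p_{\rm loc}$, and for $p<0$ they are contractions of $H^p$.
\item For fixed $f\in H^p$, $R^p_\lambda f\to0$ in $H^p_{\rm loc}$ as $\lambda\to\infty$, by density of $C_c^\infty$.
\item For $f\in C_c^\infty$, the functions $(R^p_\lambda)^{-1}f$ are bounded in $H^p$.
\end{itemize}
Choose real $\phi,g\in C_c^\infty$ with $\phi\ne0$ and $g(x)=\eps x_1$ on $\operatorname{supp}\phi$ for some $\eps>0$. Take them so small that $(X_*+(R^s_\lambda)^{-1}\phi,\ Y_*+(R^l_\lambda)^{-1}g)$ lies in the ball for all $\lambda$. Pick a datum in $F_M$ within distance $1/\lambda$ of this point, with corresponding pair $(z^{(\lambda)},v^{(\lambda)})$. Put $\Lambda=\lambda^{\frac d2-l}$, so that $\lambda^2/\Lambda\to0$, and
\[
Z^\lambda(t)=R^s_\lambda z^{(\lambda)}(t/\Lambda),\qquad N^\lambda(t)=R^l_\lambda\Re v^{(\lambda)}(t/\Lambda),\qquad0\le t\le\Lambda/M.
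\]
Then
\[
\imu\partial_tZ^\lambda+\lambda^2\Lambda^{-1}\Delta Z^\lambda=N^\lambda Z^\lambda,\qquad\|Z^\lambda(t)\|_{\dot H^s}\le M,
\]
and $(Z^\lambda(0),N^\lambda(0))\to(\phi,g)$ in $H^s_{\rm loc}\times H^l_{\rm loc}$. By \eqref{eq:n} and $R^l_\lambda=\lambda^\delta R^{l-\delta}_\lambda$, we have $N^\lambda(t)-N^\lambda(0)=O((t\lambda/\Lambda)^\delta)$ in $H^{l-\delta}_{\rm loc}$. Since $s+l-\delta>0$, \eqref{eq:prod} shows that $(N^\lambda-g)Z^\lambda\to0$ in distributions, locally uniformly in $t\ge0$.

Extend $Z^\lambda$ by zero for $t>\Lambda/M$. A weak-$*$ limit point $Z\in L^\infty(\R_+;\dot H^s)$ then solves $\imu\partial_tZ=gZ$ with $Z(0)=\phi$. Hence $Z(t)=e^{-\imu\eps tx_1}\phi$. Since $s>0$, the $\dot H^s$-norm of this function tends to infinity, a contradiction.

The three cases exhaust the complement of \eqref{eq:regime}. \qed

\appendix
\section{Estimates in Fourier restriction norms}\label{app}

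We state the results of \cite{CHN23} in the form used above. Throughout, $d\ge4$, $l_0=\frac{d-4}2$, and $0\le a,b\le1$.

\begin{lemma}[{\cite[Lemmas 2.4 and 2.5]{CHN23}}]\label{lem:A1}
For $s\in\R$,
\[
\|e^{\imu t\Delta}f\|_{S^{s,a,b}}\lesssim\|f\|_{H^s},\qquad\|\cI_0[F]\|_{S^{s,a,b}}\lesssim\|F\|_{N^{s,a,b}}.
\]
If $F\in N^{s,a,b}$, then $e^{-\imu t\Delta}\cI_0[F](t)$ converges in $H^s$ as $t\to\infty$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 3.1]{CHN23}}]\label{lem:A2}
Suppose that $(s,l,a,b,\beta)$ satisfies
\begin{equation}\label{eq:condS}
\begin{gathered}
0\le s\le l+2,\quad l\ge l_0+b,\quad s-l\le a+1-b,\quad s+l\ge2a,\quad\beta\ge\max\{s-1,l_0+a+b\},\\
(s,l)\ne(l_0+1+a,l_0+b),\qquad(\beta,b)\ne(l_0+1,1).
\end{gathered}
\end{equation}
Then $\|\Re(V)u\|_{N^{s,a,b}}\lesssim\|V\|_{W^{l,a,\beta}}\|u\|_{S^{s,a,0}}$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 4.1]{CHN23}, case $a=0$}]\label{lem:A3}
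Suppose that $(s,l,b,\beta)$ satisfies $s,l,\beta\ge0$ and
\begin{equation}\label{eq:condW}
\begin{gathered}
l\le\min\{s+b,\,2s-l_0-1\},\qquad\beta\le\min\{s,\,2s-l_0-1\},\\
(s,l)\ne(\tfrac d2,\tfrac d2+1),\ (l_0+1,l_0+1+b),\qquad(s,\beta)\ne(l_0+1,l_0+1).
\end{gathered}
\end{equation}
Then $\|\cJ_0[\na(\overline\varphi\psi)]\|_{W^{l,0,\beta}}\lesssim\|\varphi\|_{S^{s,0,b}}\|\psi\|_{S^{s,0,b}}$.
\end{lemma}

\end{document}
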